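\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newtheorem{mtema}{{\sc Theorem}}
\renewcommand{\themtema}{\Alph{mtema}}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\title{Expanding Baker Maps inside globally coupled doubling maps: Loss of ergodicity for every even number of sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the system of $N$ doubling maps of the circle with all-to-all piecewise linear diffusive coupling, and for every even $N\geq 6$, we prove that ergodicity is lost through the breaking of the inversion symmetry while the system is still expanding. This establishes, for every even $N$, a conjecture of Fernandez which was previously known only for $N\leq 6$. When $N$ is a power of two, we show that at least $2^{N/4}/\log_2N$ ergodic absolutely continuous invariant measures coexist. The proofs rescale the system into an Expanding Baker Map and use no computer assistance.

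2020 AMS Classification: Primary: 37C40, 37L60; Secondary: 37C70, 37C81. Key words and phrases: Coupled maps, symmetry breaking, piecewise linear maps, restrictive domain.
\end{abstract}

\section{Introduction}

A series of works (see \cite{KoYo}, \cite{Fe1}, \cite{SeBa}, \cite{Se}, \cite{Fe2}) has studied the following model, in search of a deterministic and finite-dimensional analogue of a phase transition. Let $\T=\R/\Z$, and let $g(x)$ be $x$ minus the integer nearest to $x$, with $g(1/2)=0$. For $N\geq2$ and $0\leq\varepsilon<1/2$, the map $F=F_{N,\varepsilon}:\T^N\to\T^N$ is given by
\begin{equation}\label{defF}
F(u)_i=2u_i+\frac{2\varepsilon}{N}\sum_{j=1}^N g(u_j-u_i) \pmod 1 .
\end{equation}
It is piecewise affine, and it is discontinuous on the set $\mathcal C$ where two coordinates differ by $1/2$. Its derivative is a constant symmetric matrix with eigenvalues $2$ and $2(1-\varepsilon)>1$. The map commutes with the permutations of the coordinates and with the \textit{inversion} $u\mapsto -u$.

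We write \textit{acip} for absolutely continuous invariant probability measure. Cutting the torus into a cube, one may apply to $F$ the following result, which is the only external theorem needed in our proofs.

\begin{theorem}[Tsujii \cite{Ts}]\label{tsujii}
An expanding piecewise affine map of a bounded polyhedron, with finitely many polyhedral pieces, has finitely many ergodic acips, and the union of their basins has full Lebesgue measure.
\end{theorem}

\begin{definition}
An \textbf{invariant domain} of $F$ is a finite union $\Lambda\subset\T^N$ of compact polytopes which has nonempty interior and satisfies $F(\Lambda\setminus\mathcal C)\subset\Lambda$. It is \textbf{asymmetric} if $\Lambda\cap(-\Lambda)=\emptyset$.
\end{definition}

Almost every orbit avoids $\mathcal C$. Hence, by Theorem \ref{tsujii}, every invariant domain contains the support of an ergodic acip. In particular, an asymmetric invariant domain yields two ergodic acips with disjoint supports, exchanged by the inversion.

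For small $\varepsilon$ the acip is unique. It was proved in \cite{Fe1} and \cite{SeBa} that uniqueness fails for $N=3$ when $\varepsilon$ is close enough to $1/2$, and asymmetric invariant domains for $N=4$ were constructed in \cite{Se}. A computer-assisted proof in \cite{Fe2} reaches $N=6$, and the simulations in that paper led its author to the following statement.

\begin{conjecture}\label{conj}
For every $N\geq3$ and every $\varepsilon<1/2$ close enough to $1/2$, the map $F_{N,\varepsilon}$ has an ergodic acip which is not invariant under the inversion.
\end{conjecture}

A systematic way of verifying invariant domains suggested by simulations was developed in \cite{FeSe}. In \cite{FeVe} the system was reduced modulo permutations, and symmetry breaking was proved in every dimension for some simpler maps of the simplex, designed as substitutes for the reduced system. To our knowledge, loss of ergodicity for \eqref{defF} itself has not been proved for any $N>6$.

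Our approach comes from a different family of maps, which we recall in arbitrary dimension (see \cite{PuRoVi} for the planar notions).

\begin{definition}
The \textbf{fold} onto a closed half-space is the map which fixes the half-space and reflects its complement in the boundary hyperplane. An \textbf{Expanding Baker Map} (\textit{EBM}) is a composition of folds onto half-spaces containing the origin in their interior, followed by an expanding linear map. A \textbf{restrictive domain} of an \textit{EBM} is a compact set with nonempty interior which some iterate sends into itself.
\end{definition}

Unlike \cite{PuRoVi}, we do not require the intermediate images of a restrictive domain to be disjoint. Pumari\~no, Rodr\'{\i}guez and Vigil showed there that a planar \textit{EBM} with expansion close to one may have several restrictive domains at once, each of them holding its own attractors. In this way they obtained $2^n$ coexisting strange attractors for any $n$. Related constructions for maps with two affine pieces can be found in \cite{Si}.

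We shall use this mechanism for \eqref{defF}, whose weak expansion $2(1-\varepsilon)$ tends to one as $\varepsilon\to1/2$. As in \cite{FeVe}, we forget the labels of the points. The new observation is that, for even $N$ and near the equally spaced configurations, the discontinuities of $F$ then turn into folds. After a rescaling, $F$ becomes exactly an \textit{EBM} in dimension $N-1$. In \cite{PuRoVi} the attractors are found by conjugating an iterate to a direct product of tent maps. Our iterates fold along hyperplanes which are not mutually orthogonal, so we argue differently: we show that there is a restrictive domain near each suitable vertex of a polyhedron, and we find such vertices by a combinatorial argument.

\begin{mtema}\label{tmaa}
For every even $N\geq6$ there exists $\varepsilon_N<1/2$ such that, for every $\varepsilon\in(\varepsilon_N,1/2)$, the map $F_{N,\varepsilon}$ has an asymmetric invariant domain which is preserved by all the permutations of the coordinates. In particular, $F_{N,\varepsilon}$ has at least two ergodic acips, and the inversion symmetry is broken even modulo permutations.
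\end{mtema}

The same construction shows that the number of coexisting measures can be exponentially large in $N$.

\begin{mtema}\label{tmab}
Let $N=2^kL$ with $L$ odd and $k\geq3$. For every $\varepsilon<1/2$ close enough to $1/2$, the map $F_{N,\varepsilon}$ has at least $2^{2^{k-2}}/k$ pairwise disjoint asymmetric invariant domains, and hence at least as many ergodic acips. If $N$ is a power of two, this number is $2^{N/4}/\log_2N$.
\end{mtema}

Theorem \ref{tmaa}, together with the known case $N=4$, proves Conjecture \ref{conj} for every even $N$. Thus it settles the question of whether the symmetry breaks for arbitrarily large $N$. We do not prove the whole conjecture: the odd values $N\geq7$ remain open, see Remark \ref{remodd}. Moreover, our threshold $\varepsilon_N$ is not uniform in $N$.

In Section \ref{secebm} we extract the \textit{EBM} from $F$ and describe its critical hyperplanes. The restrictive domains are built in Section \ref{secres}, where Theorem \ref{tmaa} is proved. Section \ref{sectmab} contains the proof of Theorem \ref{tmab}.

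\section{The hidden Expanding Baker Map}\label{secebm}

Throughout the paper we write
\begin{equation*}
N=2M=2^kL \quad (k\geq1,\ L \text{ odd}),\qquad \eta=1-2\varepsilon,\qquad a=1+\eta .
\end{equation*}
The elements of $\Z/N$ are called \textit{sites}. We denote by $\V$ the space of real functions on $\Z/N$ with zero sum, endowed with the Euclidean scalar product and norm.

\subsection{Profiles}

\begin{definition}
Let $z\in\V$ satisfy $\eta\max_p|z_p|<1$. A point $u\in\T^N$ has \textbf{profile} $z$ if, for some $\theta\in\T$, its coordinates are, in some order, the points
\begin{equation}\label{chart}
\theta+\frac1N\left(p+\frac{\eta z_p}{2}\right),\qquad p\in\Z/N .
\end{equation}
\end{definition}

Let us define the isometries $(Rz)_p=z_{p-1}$ and $(Jz)_p=-z_{-1-p}$ of $\V$. The points \eqref{chart} are distinct and cyclically ordered, and the gaps between them determine the differences $z_{p+1}-z_p$. Therefore, two profiles of the same point differ by a power of $R$. Moreover, if $u$ has profile $z$, then $-u$ has profile $Jz$.

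Let $\Gamma_a:\V\to\V$ be the continuous map given by
\begin{equation}\label{defGamma}
(\Gamma_az)_{2p}=a\min(z_p,z_{p+M})+1,\qquad (\Gamma_az)_{2p+1}=a\max(z_p,z_{p+M})-1 .
\end{equation}
Directly from \eqref{defGamma} one gets
\begin{equation}\label{symm}
\Gamma_a\circ R=R^2\circ\Gamma_a,\qquad \Gamma_a\circ J=J\circ\Gamma_a .
\end{equation}

\begin{lemma}\label{lemprofile}
If $u\notin\mathcal C$ has profile $z$ and $\eta\max_p|(\Gamma_az)_p|<1$, then $F(u)$ has profile $\Gamma_az$.
\end{lemma}

\begin{proof}
Let us index the coordinates of $u$ as in \eqref{chart} and write $\varphi=\eta z/2$, so that $|\varphi_p-\varphi_q|<1$ for all $p,q$. Fix a site $p$. Since $u\notin\mathcal C$, the sign $s$ of $z_p-z_{p+M}$ is $\pm1$. We have
\begin{align*}
Ng(u_{p+j}-u_p)&=j+\varphi_{p+j}-\varphi_p \qquad\text{if } |j|\leq M-1,\\
Ng(u_{p+M}-u_p)&=sM+\varphi_{p+M}-\varphi_p .
\end{align*}
As $\varphi$ has zero sum, $\sum_qg(u_q-u_p)=s/2-\varphi_p$. Hence, modulo $N$,
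\begin{align*}
NF(u)_p&=2N\theta+2p+2\varphi_p+(1-\eta)\left(\frac s2-\varphi_p\right)\\
&=\left(2N\theta-\frac12\right)+\left(2p+\frac{1+s}{2}\right)+\frac{\eta}{2}(az_p-s).
\end{align*}
So, in each pair $\{p,p+M\}$, the point with the larger value of $z$ goes to the site $2p+1$ and the other one goes to the site $2p$, with the values prescribed by \eqref{defGamma}.
\end{proof}

\begin{remark}\label{remodd}
The map $\Gamma_a$ is continuous because the two one-sided images of an antipodal pair differ only by the exchange of its two points. This happens because the pair splits the other $N-2$ points into two equal halves, which is impossible when $N$ is odd.
\end{remark}

\subsection{The one-parameter family of \textit{EBMs}}

The \textit{word} of a site $p$ is the string $(p_0,\ldots,p_{k-1})$ of binary digits of $p$ modulo $2^k$, so that $p\equiv\sum_i2^ip_i \pmod{2^k}$. The words of $p$ and $p+M$ differ only in the digit $p_{k-1}$. Consequently,
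\begin{equation*}
\sigma(p)=2p+1-p_{k-1}
\end{equation*}
is a permutation of the sites, and the word of $\sigma(p)$ is
\begin{equation}\label{word}
(1-p_{k-1},p_0,\ldots,p_{k-2}).
\end{equation}
Let $m$ be the order of $\sigma$, and let $\sigma_*$ be the isometry of $\V$ given by $(\sigma_*y)_{\sigma(p)}=y_p$.

An \textit{edge} $A\to B$ is an ordered pair of distinct sites. Its \textit{fold} is the fold of $\V$ onto the half-space $y_B-y_A\leq1$, that is,
\begin{equation}\label{deffold}
y\longmapsto y-\delta\,(\one_B-\one_A),\qquad \delta=\max(0,\,y_B-y_A-1).
\end{equation}
We call $\delta$ the \textit{depth} of the fold at $y$. Let
\begin{equation*}
\mathcal E_0=\{p\to p+M:\ p_{k-1}=0\}.
\end{equation*}
These $M$ edges are disjoint, so their folds commute. We denote their composition by $\Phi$ and consider the \textit{EBM}
\begin{equation*}
\Psi_a=a\,\sigma_*\circ\Phi .
\end{equation*}
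Finally, let us set
\begin{equation*}
z^*_p=\frac{1}{1+a^k}\sum_{i=0}^{k-1}a^i(1-2p_i),\qquad \gamma=\frac{2a^{k-1}}{1+a^k}.
\end{equation*}
Then $z^*\in\V$, and both $z^*$ and $\gamma$ remain bounded as $a\to1$. The word of $-1-p$ is complementary to that of $p$, so
\begin{equation}\label{symmz}
Jz^*=z^*,\qquad R^{2^k}z^*=z^* .
\end{equation}

\begin{lemma}\label{lemconj}
For every $y\in\V$ it holds that $\Gamma_a(z^*+\gamma y)=z^*+\gamma\Psi_a(y)$.
\end{lemma}

\begin{proof}
Given $z\in\V$, let $\widehat z$ be obtained by exchanging $z_A$ and $z_B$ for every edge $A\to B$ of $\mathcal E_0$ with $z_B>z_A$. Then \eqref{defGamma} reads
\begin{equation*}
(\Gamma_az)_{\sigma(p)}=a\widehat z_p-(1-2p_{k-1}).
\end{equation*}
By \eqref{word}, $z^*_{\sigma(p)}=az^*_p-(1-2p_{k-1})$. Moreover, $z^*_A-z^*_B=\gamma$ for every edge of $\mathcal E_0$. Hence, for $z=z^*+\gamma y$, the exchange takes place exactly when $y_B-y_A>1$, and it replaces $(y_A,y_B)$ by $(y_B-1,y_A+1)$. This is the fold \eqref{deffold}. So $\widehat z=z^*+\gamma\Phi(y)$ and the lemma follows.
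\end{proof}

Let $\Phi_t=\sigma_*^{-t}\circ\Phi\circ\sigma_*^t$, which is the composition of the folds of the edges in $\sigma^{-t}(\mathcal E_0)$. By induction,
\begin{equation}\label{iterate}
\Psi_a^t=\sigma_*^t\circ(a\Phi_{t-1})\circ\cdots\circ(a\Phi_0).
\end{equation}
Thus $\Psi_a^m$ is made of $m$ dilations by $a$ and of folds along the edges of
\begin{equation*}
\mathcal E=\bigcup_{t\in\Z}\sigma^t(\mathcal E_0),
\end{equation*}
and each edge of $\mathcal E$ is used at least once.

\subsection{The graph $\mathcal E$}

Let $d_1=1$ and, for $t\geq1$, let
\begin{equation*}
d_{t+1}=\begin{cases}2d_t&\text{if $k$ does not divide $t$},\\ 2d_t+(-1)^{t/k}&\text{if $k$ divides $t$}.\end{cases}
\end{equation*}

\begin{lemma}\label{lemgraph}
Let $t=jk+i+1$ with $j\geq0$ and $0\leq i<k$. Then $\sigma^t(\mathcal E_0)$ consists of the edges $A\to A-d_t$, where $A$ runs over the sites whose digit $A_i$ is $1$ if $j$ is even and $0$ if $j$ is odd. The words of the two ends differ only in this digit.
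\end{lemma}

\begin{proof}
If $p_{k-1}=0$, then $\sigma$ sends $p\to p+M$ to $2p+1\to2p$. This gives the case $t=1$. For any edge $A\to B$ one has
\begin{equation*}
\sigma(A)-\sigma(B)=2(A-B)-A_{k-1}+B_{k-1}.
\end{equation*}
Assume the lemma for $t$. If $i<k-1$, then $A_{k-1}=B_{k-1}$, so the difference doubles, and by \eqref{word} the distinguished digit moves to the place $i+1$. If $i=k-1$, then $t=(j+1)k$ and $B_{k-1}-A_{k-1}=(-1)^{j+1}$. In this case the distinguished digit moves to the place $0$ and is complemented. Both cases give the statement for $t+1$.
\end{proof}

Let $Z_0$ and $Z_1$ be the sets of sites whose words have even and odd digit sum, respectively. Each of them has $M$ elements and, by Lemma \ref{lemgraph}, every edge of $\mathcal E$ has one end in each.

\section{Restrictive domains. Proof of Theorem \ref{tmaa}}\label{secres}

The folds of $\mathcal E$ all fix the polyhedron
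\begin{equation*}
\mathcal K=\{y\in\V:\ y_B-y_A\leq1\text{ for every } A\to B \text{ in } \mathcal E\}.
\end{equation*}
Informally, for $a$ close to one an orbit of $\Psi_a^m$ drifts slowly away from the origin, while the folds keep it close to $\mathcal K$. One expects it to be caught near a local maximum of the norm on $\mathcal K$. We first make this precise, and then we look for asymmetric local maxima.

\subsection{Peaks}

\begin{definition}
Let $v\in\mathcal K$. An edge $A\to B$ of $\mathcal E$ is \textbf{tight} if $v_B-v_A=1$. A set $U$ of sites is \textbf{closed} if it contains the end $B$ of every tight edge with $A\in U$. We say that $v$ is a \textbf{peak} if
\begin{equation*}
v(U):=\sum_{p\in U}v_p>0
\end{equation*}
for every closed set $U$ other than $\emptyset$ and $\Z/N$.
\end{definition}

For $y\in\V$, let $\omega(y)$ be the largest depth at $y$ of the folds of $\mathcal E$.

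\begin{lemma}\label{lempeak}
If $v$ is a peak, there exist $c,C>0$ such that
\begin{equation*}
\langle v,y-v\rangle\leq-c\,|y-v|+C\,\omega(y)\qquad\text{for every } y\in\V .
\end{equation*}
\end{lemma}

\begin{proof}
For $\xi\in\V$, let $\omega_0(\xi)$ be the maximum of $0$ and the numbers $\xi_B-\xi_A$ over the tight edges. Suppose that $\xi\neq0$ and $\omega_0(\xi)=0$. Then the sets $U_x=\{p:\ \xi_p\leq x\}$ are closed and, since $v$ has zero sum,
\begin{equation*}
\langle v,\xi\rangle=-\int_{\min\xi}^{\max\xi}v(U_x)\,dx<0 .
\end{equation*}
By compactness of the unit sphere and homogeneity, there exist $c,C>0$ such that $\langle v,\xi\rangle\leq-c|\xi|+C\omega_0(\xi)$ on $\V$. It only remains to note that $\omega_0(y-v)\leq\omega(y)$.
\end{proof}

\begin{proposition}\label{proball}
Let $v$ be a peak. For every small enough $\rho>0$ there exists a closed ball $\mathcal D\subset\V$ of radius $\rho$ such that, for every $a>1$ close enough to $1$:
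\begin{itemize}
\item[i)] $\Psi_a^m(\mathcal D)\subset int(\mathcal D)$.
\item[ii)] $|\Psi_a^t(y)-\sigma_*^tv|\leq2\rho$ for every $y\in\mathcal D$ and every $t\geq0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $c$ be given by Lemma \ref{lempeak} and let $\rho\leq\min(1,c/4)$. Let $\tau\in(0,1)$ satisfy $\tau|v|\leq\rho/4$; we shall decrease it later. We take as $\mathcal D$ the closed ball of radius $\rho$ centered at $o=(1-\tau)v$, and we assume $a^m\leq2$. In this proof, $C$ stands for constants which depend only on $N$ and $v$.

Suppose that the fold of an edge $A\to B$ of $\mathcal E$ sends $x$ to $x'$ with depth $\delta$. By \eqref{deffold}, for every $b\in\V$,
\begin{equation*}
|x'-b|^2=|x-b|^2-2\delta\,(1-b_B+b_A).
\end{equation*}
Taking $b=0$ and $b=o$, we obtain
\begin{equation}\label{foldgain}
|x'|\leq|x|,\qquad |x'-o|^2\leq|x-o|^2-2\tau\delta .
\end{equation}

Fix $y\in\mathcal D$, and apply to it one by one the folds and dilations which form $\Psi_a^m$ in \eqref{iterate}. Let $\Delta$ be the sum of the depths of all these folds. Every intermediate point $x$ satisfies $|x|\leq2|y|\leq C$. So a dilation moves it by at most $C\eta$, while a fold moves it by $\sqrt2$ times the depth. Together with \eqref{foldgain}, this gives
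\begin{equation}\label{inter}
|x-o|\leq|y-o|+C\eta,\qquad |x-y|\leq C(\Delta+\eta).
\end{equation}
Each edge of $\mathcal E$ is folded at some intermediate point, with depth at most $\Delta$. Hence $\omega(y)\leq C(\Delta+\eta)$.

Let $r=|y-v|$, so that $r\leq5\rho/4\leq c/2$. By Lemma \ref{lempeak},
\begin{equation*}
\langle y,y-o\rangle=\langle v,y-v\rangle+r^2+\tau\langle y,v\rangle\leq-\frac{cr}{2}+C(\Delta+\eta+\tau).
\end{equation*}
Therefore, by \eqref{inter}, each dilation satisfies
\begin{equation*}
|ax-o|^2-|x-o|^2=2\eta\langle x,x-o\rangle+\eta^2|x|^2\leq-\eta cr+C\eta(\Delta+\eta+\tau).
\end{equation*}
Adding these inequalities and \eqref{foldgain} over all the steps, we get
\begin{equation}\label{main}
|\Psi_a^m(y)-o|^2\leq|y-o|^2-2\tau\Delta-\eta cr+C\eta(\Delta+\eta+\tau).
\end{equation}

Let $C\geq1$ now be a constant valid in both \eqref{inter} and \eqref{main}. We fix $\tau$ with $C\tau\leq c\rho/16$, and we take $\eta$ so small that $C\eta\leq\min(\tau,\rho/4)$. If $|y-o|\geq\rho/2$, then $r\geq\rho/4$ and \eqref{main} yields
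\begin{equation*}
|\Psi_a^m(y)-o|^2\leq\rho^2-\eta c\rho/8 .
\end{equation*}
If $|y-o|<\rho/2$, then \eqref{inter} yields $|\Psi_a^m(y)-o|<\rho$. This proves i).

For $0\leq t<m$, statement ii) follows from \eqref{iterate}, \eqref{inter} and $|o-v|\leq\rho/4$. It extends to every $t$ by i), because $\sigma_*^m$ is the identity.
\end{proof}

\subsection{Back to the torus}

Given a peak $v$, and $\rho$ and $a$ as in Proposition \ref{proball}, we may choose a compact convex polytope $\Pi$ with nonempty interior such that $\Psi_a^m(\mathcal D)\subset\Pi\subset\mathcal D$. It is a restrictive domain of $\Psi_a$. We define $\Lambda(v)\subset\T^N$ as the set of points having a profile $z^*+\gamma y$ with
\begin{equation*}
y\in\Pi\cup\Psi_a(\Pi)\cup\cdots\cup\Psi_a^{m-1}(\Pi).
\end{equation*}
These vectors are bounded independently of $\eta$, so they are admissible profiles for small $\eta$. The map \eqref{chart} from $\T\times\V$ to $\T^N$ is locally an affine isomorphism. Hence $\Lambda(v)$ is a finite union of compact polytopes with nonempty interior. By Lemma \ref{lemprofile} and Lemma \ref{lemconj}, it is an invariant domain of $F$. By definition, it is preserved by the permutations of the coordinates.

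\begin{proposition}\label{prosep}
Let $\mathcal P$ be a finite set of peaks. If $\rho$ is small enough and $\varepsilon$ is close enough to $1/2$, then for all $v,v'\in\mathcal P$:
\begin{itemize}
\item[i)] If $\Lambda(v)$ meets $\Lambda(v')$, then $\sigma_*^tv=R^{2^kj}\sigma_*^{t'}v'$ for some integers $t,t',j$.
\item[ii)] If $\Lambda(v)$ meets $-\Lambda(v')$, then $v$ is a rearrangement of $-v'$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $4\rho$ smaller than every nonzero distance between rearrangements of the vectors $\pm v$, $v\in\mathcal P$.

Let $u\in\Lambda(v)\cap\Lambda(v')$, with corresponding profiles $z=z^*+\gamma y$ and $z'=z^*+\gamma y'$. Then $z=R^jz'$ for some $j$, and \eqref{symm} gives $\Gamma_a^kz=R^{2^kj}\Gamma_a^kz'$. By \eqref{symmz} and Lemma \ref{lemconj},
\begin{equation*}
\Psi_a^k(y)=R^{2^kj}\Psi_a^k(y').
\end{equation*}
By Proposition \ref{proball}, $|\sigma_*^tv-R^{2^kj}\sigma_*^{t'}v'|\leq4\rho$ for some $t,t'$. The choice of $\rho$ forces these two vectors to be equal.

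If instead $u\in\Lambda(v)$ and $-u\in\Lambda(v')$, then $z=R^jJz'$. The same steps give $\sigma_*^tv=R^{2^kj}J\sigma_*^{t'}v'$, and the right-hand side is a rearrangement of $-v'$.
\end{proof}

We now introduce our candidates. Given $S\subset Z_0$, let $h=2$ on $S$, $h=1$ on $Z_1$ and $h=0$ on $Z_0\setminus S$. Subtracting the mean, we obtain
\begin{equation*}
v^S=h-\frac12-\frac{|S|}{M}\in\V .
\end{equation*}
Since every edge joins $Z_0$ and $Z_1$, we have $v^S\in\mathcal K$. The tight edges are those starting in $Z_0\setminus S$ and those ending in $S$.

If $0<|S|<M/2$, then $v^S$ takes its maximum $|S|$ times and its minimum $M-|S|>|S|$ times. So $v^S$ is not a rearrangement of $-v^S$. By Proposition \ref{prosep}, Theorem \ref{tmaa} is therefore a consequence of the following result.

\begin{proposition}\label{propeaks}
For every even $N\geq6$ there exists $S\subset Z_0$ with $0<|S|<M/2$ such that $v^S$ is a peak.
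\end{proposition}

The proof occupies the rest of this section and depends on the value of $k$. We shall use two elementary lemmas. The first one is the easy half of the usual duality between flows and cuts.

\begin{lemma}\label{lemflow}
Suppose that $v=\sum\lambda_{AB}(\one_B-\one_A)$, where the sum runs over some tight edges and all the weights $\lambda_{AB}$ are positive. Then $v(U)\geq0$ for every closed set $U$. If $v(U)=0$, then each of these edges has both ends in $U$ or neither.
\end{lemma}

\begin{proof}
One has $v(U)=\sum\lambda_{AB}(\one_U(B)-\one_U(A))$, and every term is nonnegative.
\end{proof}

\begin{lemma}\label{lemprog}
Let $1\leq q\leq r+1$ and let $X\subset\Z/L$ be disjoint from $\{0,1,\ldots,r\}$. Then $X$ is the union of $|X\cup(X+q)|-|X|$ sets, each with at most $(L-r-2+q)/q$ elements.
\end{lemma}

\begin{proof}
Represent $X$ by integers in $[r+1,L-1]$, and split it into maximal arithmetic progressions of step $q$. Each of them has at most $(L-r-2)/q+1$ terms. If $x\in X$ and $x+q\geq L$, then $x+q-L\leq r$, so $x+q\notin X$ modulo $L$. Hence the last terms of the progressions are exactly the $x\in X$ with $x+q\notin X$ modulo $L$.
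\end{proof}

In two of the cases we shall take $S=\{0\}$, with $M\geq3$. For a closed set $U$ we then write
\begin{equation*}
X=U\cap Z_0\setminus\{0\},\qquad Y=U\cap Z_1,\qquad \kappa=|Y|-|X| .
\end{equation*}

\begin{lemma}\label{lemone}
The vector $v^{\{0\}}$ is a peak provided that every closed set $U$ with $X\neq\emptyset$ satisfies:
\begin{itemize}
\item[a)] $\kappa\geq1$.
\item[b)] If $0\notin U$, then $|X|<\kappa(M-2)/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be closed, nonempty and proper, and let $v=v^{\{0\}}$. If $U=\{0\}$, then $v(U)=3/2-1/M>0$. In every other case $\kappa\geq1$, either by a) or because $X=\emptyset\neq Y$. If $0\in U$, then
\begin{equation*}
v(U)=\frac{\kappa+3}{2}-\frac{|U|}{M}>0,
\end{equation*}
because $|U|<2M$. If $0\notin U$, then
\begin{equation*}
v(U)=\frac\kappa2-\frac{2|X|+\kappa}{M}=\frac{\kappa(M-2)-4|X|}{2M},
\end{equation*}
which is positive by b) when $X\neq\emptyset$, and obviously when $X=\emptyset$.
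\end{proof}

\subsection{The case $k=1$}

Here $M=L\geq3$ and $Z_0$ is the set of even sites. By Lemma \ref{lemgraph}, $\mathcal E$ contains the edges $A\to A-d$ with
\begin{equation*}
d\in\{1,3,11\}\text{ for odd }A,\qquad d\in\{1,5,21\}\text{ for even }A .
\end{equation*}
We take $S=\{0\}$ and check the hypotheses of Lemma \ref{lemone}. Let $U$ be closed with $X\neq\emptyset$. The map $j\mapsto4j$ identifies $\Z/L$ with $Z_0$; let $X'\subset\Z/L$ correspond to $X$. Since $Y\supset(X-5)\cup(X-21)$, we have
\begin{equation*}
\kappa\geq|X'\cup(X'+4)|-|X'| .
\end{equation*}
The set $X'$ is nonempty and proper, and $4$ generates $\Z/L$. So $\kappa\geq1$.

Assume now that $0\notin U$. The edges $3\to0$ and $11\to0$ are tight, so $3,11\notin U$. The edges $4\to3$, $8\to3$, $12\to11$ and $16\to11$ then show that $X'$ is disjoint from $\{0,1,2,3,4\}$. By Lemma \ref{lemprog} with $q=r=4$, the set $X'$ is a union of at most $\kappa$ sets with at most $(L-2)/4$ elements each. This last number is not an integer, so $|X|<\kappa(M-2)/4$, as required.

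\subsection{The case $k=2$}

Here $M=2L$ with $L\geq3$, and $Z_0$ consists of the sites congruent to $0$ or $3$ modulo $4$. By Lemma \ref{lemgraph}, $\mathcal E$ contains the edges $A\to A-d$ given by the following table.
\begin{center}
\begin{tabular}{c|cccc}
$A \bmod 4$ & $0$ & $1$ & $2$ & $3$\\ \hline
$d$ & $3,\,6,\,51,\,102$ & $1,\,6,\,13,\,102$ & $2,\,3,\,26,\,51$ & $1,\,2,\,13,\,26$
\end{tabular}
\end{center}

\textit{Suppose first that $3$ does not divide $L$.} We take $S=\{0\}$ and again use Lemma \ref{lemone}. Let $U$ be closed with $X\neq\emptyset$. We split $X=X_0\cup X_3$ and $Y=Y_1\cup Y_2$ according to the residues modulo $4$. Then
\begin{equation*}
Y_2\supset(X_0-6)\cup(X_0-102),\qquad Y_1\supset(X_3-2)\cup(X_3-26).
\end{equation*}
The maps $j\mapsto32j$ and $j\mapsto3+12j$ identify $\Z/L$ with the residue classes $0$ and $3$. Let $X_0'$ and $X_3'$ correspond to $X_0$ and $X_3$. We obtain $\kappa=\kappa_0+\kappa_3$, where
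\begin{align*}
\kappa_0&=|Y_2|-|X_0|\geq|X_0'\cup(X_0'+3)|-|X_0'|,\\
\kappa_3&=|Y_1|-|X_3|\geq|X_3'\cup(X_3'+2)|-|X_3'| .
\end{align*}
If $X_0\neq\emptyset$, then $\kappa_0\geq1$, because $X_0'$ is proper and $3$ generates $\Z/L$. If $X_0=\emptyset$, then $\kappa_0=|Y_2|\geq1$, because $Y_2\supset X_3-1$. In both cases $\kappa\geq1$.

Assume now that $0\notin U$. The sites $2$, $13$ and $26$ have tight edges to $0$, so they are not in $U$. The edges
\begin{equation*}
32\to26,\quad 64\to13,\quad 3\to2,\quad 15\to2,\quad 27\to26
\end{equation*}
then show that $X_0'$ and $X_3'$ are both disjoint from $\{0,1,2\}$. Lemma \ref{lemprog}, with $r=2$ and $q=3,2$, gives
\begin{equation*}
|X|\leq\kappa_0\,\frac{L-1}{3}+\kappa_3\,\frac{L-2}{2}<\kappa\,\frac{L-1}{2}=\kappa\,\frac{M-2}{4}.
\end{equation*}

\textit{Suppose now that $3$ divides $L$.} Let $S$ be the set of sites congruent to $0$ or $3$ modulo $12$, so that $|S|=M/3$. The vector $6v^S$ equals $7$ on $S$, $1$ on $Z_1$ and $-5$ on $Z_0\setminus S$. The table, with $d\in\{1,2,3,6\}$, provides the following perfect matchings between residue classes modulo $12$. All of them are made of tight edges, to which we assign the indicated weights:
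\begin{equation*}
\begin{array}{llll@{\qquad}l}
4\to10, & 11\to10, & 7\to5, & 8\to5 & \text{with weight } 1/2,\\
4\to1, & 11\to9, & 7\to6, & 8\to2 & \text{with weight } 9/2,\\
1\to0, & 9\to3, & 6\to3, & 2\to0 & \text{with weight } 7/2 .
\end{array}
\end{equation*}
At each site, the incoming weight minus the outgoing weight is the value of $6v^S$. So Lemma \ref{lemflow} applies.

Let $U$ be closed with $v^S(U)=0$, and let $U_i$ be its part in the class $i$ modulo $12$. By Lemma \ref{lemflow}, $U_6=U_7-1$. Since $U$ is closed, we also have $U_7-13\subset U_6$. Hence $U_7$ is invariant under translation by $12$, so it is empty or the whole class. The twelve matchings connect all the classes, and therefore $U$ is $\emptyset$ or $\Z/N$. Thus $v^S$ is a peak.

\subsection{The case $k\geq3$}

Let us write each site as $w+2^kx$, with $0\leq w<2^k$ and $x\in\Z/L$, and denote it by $(w,x)$. We identify $w$ with the word of the site. For $0\leq i<k$ one has $d_{i+1}=2^i$ and $d_{k+i+1}=2^i(2^k-1)$. By Lemma \ref{lemgraph}, whenever the digit $w_i$ is $0$, the graph $\mathcal E$ contains the two perfect matchings
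\begin{equation}\label{match}
(w+2^i,x)\to(w,x),\qquad (w,x)\to(w+2^i,x-2^i),\qquad x\in\Z/L .
\end{equation}
Thus each oriented edge of the cube $\{0,1\}^k$ lifts to a matching in $\mathcal E$.

A \textit{block} is a set of eight words with the same digits $w_3,\ldots,w_{k-1}$. We call $S$ \textit{admissible} if it is obtained by marking, in each block, one word with even digit sum, and taking all the sites with a marked word. In this case $|S|=M/4$. The next lemma completes the proof of Proposition \ref{propeaks}, and with it the proof of Theorem \ref{tmaa}.

\begin{lemma}\label{lemblocks}
If $S$ is admissible, then $v^S$ is a peak.
\end{lemma}

\begin{proof}
Each block is a three-dimensional cube. On its words at distance $0$, $1$, $2$ and $3$ from the marked one, $v^S$ takes the values $5/4$, $1/4$, $-3/4$ and $1/4$. We orient the twelve edges of the block towards the larger value, and lift them by \eqref{match} to matchings of tight edges. We give them the weights
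\begin{equation*}
\begin{array}{ll}
5/12 & \text{from distance $1$ to distance $0$},\\
1/3 & \text{from distance $2$ to distance $1$},\\
1/12 & \text{from distance $2$ to distance $3$}.
\end{array}
\end{equation*}
The balances of weight at the four distances are
\begin{equation*}
3\cdot\tfrac5{12}=\tfrac54,\qquad 2\cdot\tfrac13-\tfrac5{12}=\tfrac14,\qquad -2\cdot\tfrac13-\tfrac1{12}=-\tfrac34,\qquad 3\cdot\tfrac1{12}=\tfrac14 .
\end{equation*}
So Lemma \ref{lemflow} applies.

Let $U$ be closed with $v^S(U)=0$, and let $U_w=\{x:\ (w,x)\in U\}$. Each block has a face $\{w,w+1,w+2,w+3\}$, with $4\mid w$, which does not contain the marked word. On this face, the edges are oriented from the two words with even digit sum to the other two. If these are $w$ and $w+3$, then Lemma \ref{lemflow} and \eqref{match} give
\begin{equation*}
U_w-1=U_{w+1}=U_{w+3}=U_{w+2}=U_w-2 .
\end{equation*}
If they are $w+1$ and $w+2$, then
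\begin{equation*}
U_{w+1}=U_w=U_{w+2},\qquad U_{w+1}-2=U_{w+3}=U_{w+2}-1 .
\end{equation*}
In both cases $U_w$ is invariant under translation by $1$, so it is $\emptyset$ or $\Z/L$. Since a block is connected, $U$ contains all the sites over a given block or none of them.

Finally, each block has a word where $h=0$, and all the edges starting over this word are tight. By \eqref{match}, they reach every block which differs from the given one in a single digit. Therefore, if $U$ contains the sites over one block, then $U=\Z/N$.
\end{proof}

\section{Proof of Theorem \ref{tmab}}\label{sectmab}

Let $\mathcal P$ be the set of the vectors $v^S$ with $S$ admissible. There are $2^{k-3}$ blocks and four possible marked words in each, so $\mathcal P$ has $2^{2^{k-2}}$ elements. All of them are peaks by Lemma \ref{lemblocks}. We choose $\rho$ and $\varepsilon$ as in Proposition \ref{prosep}.

The elements of $\mathcal P$ depend only on the word of the site. By \eqref{word}, the same holds for their images under the powers of $\sigma_*$, so all these vectors are fixed by $R^{2^k}$. They are also fixed by $\sigma_*^{2k}$, because $\sigma^k$ complements every word. Hence, by the first statement of Proposition \ref{prosep}, $\Lambda(v)$ and $\Lambda(v')$ can meet only if $v$ and $v'$ lie in the same orbit of $\sigma_*$, and such an orbit has at most $2k$ elements. Taking one element of $\mathcal P$ from each orbit which meets $\mathcal P$, we obtain at least $2^{2^{k-2}}/(2k)$ pairwise disjoint invariant domains.

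Every $v\in\mathcal P$ has maximum $5/4$ and minimum $-3/4$. By the second statement of Proposition \ref{prosep}, $\Lambda(v)\cap(-\Lambda(v'))=\emptyset$ for all $v,v'\in\mathcal P$. So the domains just chosen and their images under the inversion form a family of at least $2^{2^{k-2}}/k$ pairwise disjoint asymmetric invariant domains. By Theorem \ref{tsujii}, each of them contains the support of an ergodic acip. This proves Theorem \ref{tmab}.

\begin{remark}
The domains $\Lambda(v)$ are preserved by the simultaneous rotations of all the coordinates. Therefore, Theorems \ref{tmaa} and \ref{tmab} also hold for the map of $\T^{N-1}$ induced by $F$ on the differences $u_i-u_{i+1}$, which is the form of the system considered in \cite{Fe2}.
\end{remark}

\end{document}
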